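\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda_1}

\title{Sharp Stability Thresholds for the 2D Anisotropic Navier-Stokes Equations with Fractional Horizontal Dissipation on $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the zero solution of the 2D Navier-Stokes equations with horizontal dissipation of order $2s$, $0<s\le1$, is stable on $\R^2$. For perturbations in $H^k$, $k\ge2$, with vorticity in $L^p$, $1\le p\le2$, stability holds if and only if $s\le\frac{2p-1}{3p-2}$. In particular, stability in $H^k$ alone holds exactly for $s\le\frac34$. In the stable range with $s<1$, every solution is uniformly bounded, whatever its size. For $s=1$, the same is true when the $L^1$ norm of the vorticity is small. This condition cannot be dropped: for an explicit class of smooth, compactly supported vorticities, which contains data arbitrarily small in $H^k$, the norm $\|\nabla\om(t)\|_{L^2}$ grows at least like a power of $t$.

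\medskip
\noindent\textbf{Keywords:} 2D anisotropic Navier-Stokes equations; Horizontal dissipation; Large data; Instability; Vorticity gradient growth.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 35Q30; 35B35; 35B40; 76D05.
\end{abstract}

\section{Introduction}

We consider the two-dimensional (2D) incompressible Navier-Stokes equations with fractional horizontal dissipation,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\nu\La^{2s}u=-\nabla\Pi,\qquad x\in\R^2,\ t>0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
Here $u=(u_1,u_2)$ is the velocity, $\Pi$ is the pressure, $\nu>0$, and $\La^{2s}$ is the Fourier multiplier $|\xi_1|^{2s}$ with $0<s\le1$. The case $s=1$ is the ordinary horizontal viscosity $-\nu\p_1^2u$, familiar from models of geophysical flows.

Two classical systems bracket \eqref{NS}. With full viscosity, solutions decay \cite{Sch}. With no viscosity, the vorticity gradient can grow without bound \cite{KS,CJ,AS}. For \eqref{NS}, the vorticity $\om=\p_1u_2-\p_2u_1$ solves
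\begin{equation}\label{vort}
\p_t\om+u\cdot\nabla\om+\nu\La^{2s}\om=0,
\end{equation}
so its Lebesgue norms do not increase. Its gradient satisfies
\begin{align}\label{grad}
\frac12\frac d{dt}\|\nabla\om\|_{L^2}^2+\nu\|\La^s\nabla\om\|_{L^2}^2
={}&\int\p_1u_1\big((\p_2\om)^2-(\p_1\om)^2\big)\,dx\nonumber\\
&-2\int\p_1u_2\,\p_1\om\,\p_2\om\,dx+\int\om\,\p_1\om\,\p_2\om\,dx.
\end{align}
The term $\p_1u_1(\p_2\om)^2$ describes vertical compression. It carries only one horizontal derivative, so the dissipation need not dominate it at low horizontal frequencies.

On horizontally periodic domains, a Poincar\'e inequality removes this difficulty \cite{DWXZ,CG}. On $\R^2$, Wang, Wu and Zhu \cite{WWZ} proved stability for small $H^k$ data, $k\ge3$, when $s\le\frac34$. For $\frac34<s<1$ they also required high regularity, small negative horizontal Sobolev norms and, if $s\ge\frac{11}{12}$, vertical weights. Shen, Wu and Zhu \cite{SWZ} removed the weights. For $s=1$, Paicu and Zhu \cite{PZ} proved $H^2$ and $H^3$ stability for small data whose vorticity is odd in the dissipative variable and lies in a weighted space. These results on $\R^2$ all concern small data, and they leave open whether any additional hypothesis is needed when $s>\frac34$.

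We show that one is needed, and we find the exact condition on the scale of Lebesgue spaces for the vorticity. For an integer $k\ge2$ and $1\le p\le2$, let
\[
X^k_p=\{u\in H^k(\R^2):\nabla\cdot u=0,\ \om\in L^p\},\qquad
\|u\|_{X^k_p}=\|u\|_{H^k}+\|\om\|_{L^p}.
\]
These spaces increase with $p$, and $X_2^k$ consists of all divergence-free $H^k$ fields. Each such field generates a unique solution in $L^\infty_{\rm loc}([0,\infty);H^k)$. This is classical for $k\ge3$, and Section~\ref{s3} covers $k=2$. The critical exponent is
\[
p_s=2\quad\text{for }0<s\le\tfrac34,\qquad
p_s=\frac{2s-1}{3s-2}\quad\text{for }\tfrac34<s\le1.
\]
It comes from scaling. A flow of amplitude $A$ and horizontal length $L$ has Reynolds number $AL^{2s-1}/\nu$. If the flow is thin and $r=3-\frac2p$, then $\|u\|_{L^2}^{1-1/r}\|\om\|_{L^p}^{1/r}\approx AL^{1/r}$, whatever its vertical width. This nonincreasing quantity controls the Reynolds number of long waves exactly when $\frac1r\ge2s-1$, that is, when $p\le p_s$.

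We state the results according to the range of $s$. For $s<1$, no smallness is required.

\begin{thm}\label{thm1}
Let $0<s<1$, let $k\ge2$ be an integer, and let $\|u_0\|_{X^k_{p_s}}\le R$. Then
\begin{equation}\label{main}
\sup_{t\ge0}\|u(t)\|_{H^k}^2+\nu\int_0^\infty\|\La^su(t)\|_{H^k}^2\,dt\le C\|u_0\|_{H^k}^2,
\end{equation}
where $C$ depends only on $\nu,s,k,R$.
\end{thm}

Thus every $H^k$ solution is bounded when $s\le\frac34$, and every solution with Schwartz data is bounded when $s<1$. At $s=1$ we have $p_s=1$, and a single dimensionless quantity has to be small. No symmetry or weight is assumed.

\begin{thm}\label{thm2}
Let $s=1$ and let $k\ge2$ be an integer. There is $c_k>0$ such that \eqref{main} holds for every $u_0\in X_1^k$ with $\|\om_0\|_{L^1}\le c_k\nu$. The constant $C$ depends only on $\nu$, $k$ and an upper bound for $\|u_0\|_{H^k}$.
\end{thm}

\begin{cor}\label{cor}
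In Theorems~\ref{thm1} and~\ref{thm2}, $\|u(t)\|_{L^\infty}+\|\om(t)\|_{L^2}\to0$ as $t\to\infty$. If $\om_0\in L^q$ with $1\le q<2$, and $\sigma=\frac1q-\frac12$, then
\[
\|\om(t)\|_{L^2}\le C(1+t)^{-\frac{\sigma}{2s}\cdot\frac{k-1}{k-1+\sigma}}.
\]
\end{cor}

The exponent $p_s$ cannot be increased, even for small data.

\begin{thm}\label{thm3}
Let $\frac34<s\le1$, $p_s<p\le2$, and let $k\ge2$ be an integer.
\begin{enumerate}
\item[(i)] For all $\varepsilon,K>0$ there is a divergence-free $u_0\in C_c^\infty(\R^2)$ with $\|u_0\|_{X_p^k}\le\varepsilon$ and $\sup_{t\ge0}\|\nabla^ku(t)\|_{L^2}\ge K$.
\item[(ii)] The data for which $\limsup_{t\to\infty}\|\nabla^ku(t)\|_{L^2}=\infty$ form a dense $G_\delta$ subset of $X_p^k$.
\end{enumerate}
\end{thm}

Together, the three theorems show that \emph{the zero solution is Lyapunov stable in $X_p^k$ if and only if $s\le\frac{2p-1}{3p-2}$}. Taking $p=2$, the exponent $\frac34$ of \cite{WWZ} is sharp, and the equations with ordinary horizontal viscosity are unstable in every $H^k$, $k\ge2$.

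Our last result shows that the smallness in Theorem~\ref{thm2} is necessary. Let $\gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}$ and, for $\Gamma>0$, set
\begin{equation}\label{adef}
f_\Gamma(y)=\frac{2\gamma(y)}{(e^{\Gamma/2}-1)^{-1}+\int_y^\infty\gamma},\qquad
a(\Gamma)=\frac14\int_\R f_\Gamma^2\,\gamma\,dy.
\end{equation}
The function $f_\Gamma$ is the self-similar profile of mass $\Gamma$ for the viscous Burgers equation.

\begin{thm}\label{thm4}
Let $s=1$. Let $\om_0\in C_c^\infty(\R^2)$ be odd in $x_2$, nonnegative for $x_2>0$, and positive on some open rectangle $I\times(0,y_0)$. Put $\Gamma=\nu^{-1}\int_{x_2>0}\om_0\,dx$. If $a(\Gamma)>\frac12$, then
\[
\liminf_{t\to\infty}\frac{\log\|\nabla\om(t)\|_{L^2}}{\log t}\ge\frac{2a(\Gamma)-1}4,\qquad
\liminf_{t\to\infty}\frac{\log\|\nabla\om(t)\|_{L^\infty}}{\log t}\ge\frac{2a(\Gamma)-1}2.
\]
The function $a$ is increasing and exceeds $0.55$ for large $\Gamma$. For such $\Gamma$, we have $\|\nabla\om(t)\|_{L^2}\ge t^{1/40}$ for all large $t$.
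\end{thm}

\begin{rem}
These data can be arbitrarily small in any $H^m$. Indeed, $\om_0=\p_2F$ with $F\in C_c^\infty$, so the vorticity $L^{-1}\om_0(x_1/L,x_2)$ has a velocity of size $O(L^{-1/2})$ in $H^m$, while $\Gamma$ is unchanged.
\end{rem}

\begin{rem}
The case $s=0$ is elementary: $u(t)=e^{-\nu t}u^E(\nu^{-1}(1-e^{-\nu t}))$, where $u^E$ solves the Euler equations. Hence \eqref{main} holds for all $H^k$ data when $k\ge3$.
\end{rem}

\begin{rem}
For $s>\frac34$, our hypotheses are of a different type from those of \cite{WWZ,SWZ,PZ}, and we do not recover the $L^2$ decay rates for the velocity obtained there. For $s=1$, we do not identify the best constant $c_k$, and we do not claim that the exponents in Theorem~\ref{thm4} are optimal.
\end{rem}

Several ideas below have earlier sources. The form of the nonlinear terms in Section~\ref{s3} and the partial Fourier representation of the pressure are taken from \cite{WWZ}. The weight in Section~\ref{s4} is related to the ghost weight of Alinhac \cite{Al} and to the heat kernel weight of Huang, Li and Matsumura \cite{HLM}; here it is built from the vorticity itself. Converting stretching into instability by a high-frequency perturbation is an idea of Koch \cite{Koch}; see also \cite{BL}, and \cite{AS} for generic growth in the Euler equations. To produce the stretching, we observe that for odd vorticity the velocity on the symmetry axis solves a Burgers equation whose forcing is controlled by the energy and enstrophy dissipation.

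\medskip
\noindent\textbf{Notations.}
We write $\|\cdot\|$ for the $L^2$ norm and use $\|f\|_{H^k}^2=\|f\|^2+\|\nabla^kf\|^2$. In $L^p_{x_1}L^q_{x_2}$, the $x_1$ norm is taken first. We set $\nabla^\perp=(-\p_2,\p_1)$. The substitution $u\mapsto\nu^{-1}u(t/\nu,x)$ reduces \eqref{NS} to $\nu=1$, which we assume unless another viscosity is specified.

Section~\ref{s2} lists the tools. Sections~\ref{s3}--\ref{s6} prove the four theorems in order. The appendices contain the proofs of the preliminary lemmas and of Corollary~\ref{cor}.

\section{Anisotropic Inequalities and Other Tools}\label{s2}

The lemmas of this section are proved in Appendix~\ref{aA}. A \emph{smooth solution} is one with data in $H^\infty=\bigcap_mH^m$. It is global and remains in $H^\infty$, by the vorticity maximum principle and the usual continuation argument \cite{MB}. It satisfies
\begin{equation}\label{energy}
\|f(t)\|^2+2\nu\int_0^t\|\La^sf\|^2\,d\tau=\|f(0)\|^2\qquad\text{for }f=u\text{ and }f=\om.
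\end{equation}
Moreover, $\int\Phi(\om)\,dx$ is nonincreasing for every convex $C^1$ function with $0\le\Phi(z)\le Cz^2$, and so is $\|\om\|_{L^q}$ for $1\le q\le\infty$; see \cite{CC}.

\begin{lem}\label{weak}
Solutions of \eqref{NS} in $L^\infty(0,T;H^2)$ are unique. If solutions $u^{(n)}$ are bounded in $L^\infty(0,T;H^k)$, $k\ge2$, and $u^{(n)}(0)\rightharpoonup u_0$ in $H^k$, then $u^{(n)}(t)\rightharpoonup u(t)$ in $H^k$ for each $t\le T$, where $u$ is a solution with datum $u_0$.
\end{lem}

By this lemma and mollification of the data, it suffices to prove Theorems~\ref{thm1} and~\ref{thm2} for smooth solutions.

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $S_j$ be the horizontal multiplier $\chi(2^{-j}\xi_1)$, and let $\Delta_j=S_j-S_{j-1}$, $j\in\mathbb Z$.

\begin{lem}\label{bern}
Let $u$ be divergence-free, $1<p\le2$, $r=3-\frac2p$ and $1<q<\infty$. Then
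\begin{align}
\|\Delta_ju\|_{L^\infty}&\le C2^{j/r}\big(\|\Delta_ju\|+\|\Delta_j\om\|_{L^p}\big),\label{b1}\\
\|\Delta_jf\|_{L^\infty}&\le C\min\big\{\|\nabla\Delta_jf\|,\ 2^{j/2}\|\Delta_jf\|_{H^1}\big\},\label{b2}\\
\|\p_1\Delta_ju\|_{L^q_{x_1}L^\infty_{x_2}}&\le C2^{j/q}\|\Delta_j\om\|_{L^q}.\label{b3}
\end{align}
\end{lem}

The next lemma extracts horizontal regularity from the $L^p$ estimate for the vorticity.

\begin{lem}\label{diss}
Let $0<s<1$ and $1<p\le2$. Every smooth solution with $\om_0\in L^p$ satisfies
\[
\int_0^\infty\sum_{j\in\mathbb Z}2^{2sj}\|\Delta_j\om(t)\|_{L^p}^2\,dt\le C\|\om_0\|_{L^p}^2.
\]
\end{lem}

We use the classical Moser inequality \cite{MB}: for $|a|+|b|=m$,
\begin{equation}\label{moser}
\|\p^af\,\p^bg\|\le C\big(\|f\|_{L^\infty}\|\nabla^mg\|+\|g\|_{L^\infty}\|\nabla^mf\|\big).
\end{equation}
The following variant holds for each fixed $x_1$ and does not involve $\sup|\p_1f|$.

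\begin{lem}\label{split}
Let $f\in H^\infty(\R^2)$ and $0\le i\le k$. Then $\p_1\p_2^if\,\p_2^{k-i}f=F_0+\p_1F_1$, where, for every $x_1$,
\[
\|F_0\|_{L^2_{x_2}}\le C\|f\|_{L^\infty_{x_2}}\|\p_1\p_2^kf\|_{L^2_{x_2}},\qquad
\|F_1\|_{L^2_{x_2}}\le C\|f\|_{L^\infty_{x_2}}\|\p_2^kf\|_{L^2_{x_2}}.
\]
\end{lem}

Oddness of $\om$ in $x_2$ is preserved by \eqref{NS}. In that class $u_1$ is even and $u_2$ is odd in $x_2$.

\begin{lem}\label{axis}
Let $u$ be a smooth solution with $\om$ odd in $x_2$. Set $v(t,x)=u_1(t,x,0)$ and $P(t,x)=\Pi(t,x,0)$. Then
\begin{gather}
v_t+vv_x+\nu\La^{2s}v=-P_x,\label{burgers}\\
\|P\|_{\dot H^{1-s}(\R)}\le C\|u\|^{\frac12}\|\p_1u\|^{\frac12}\|\La^{2-s}u\|.\label{press}
\end{gather}
\end{lem}

\section{Proof of Theorem \ref{thm1}}\label{s3}

For a smooth solution, put $E_k=\|u\|_{H^k}^2$ and $D_k=\|\La^su\|_{H^k}^2$. Then
\begin{equation}\label{Ek}
\frac12\frac d{dt}E_k+D_k=N_k:=-\int\nabla^k(u\cdot\nabla u):\nabla^ku\,dx.
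\end{equation}
Let $r=3-2/p_s$, so that $\frac1r=\max\{\frac12,2s-1\}$, and define
\[
b_j=\|\Delta_ju\|+\|\Delta_j\om\|_{L^{p_s}},\qquad B^2=\sum_j2^{2sj}b_j^2.
\]
By \eqref{energy} and Lemma~\ref{diss},
\begin{equation}\label{apriori}
\sup_{t,j}b_j\le CR,\qquad\int_0^\infty B^2\,dt\le CR^2,\qquad\int_0^\infty D_1\,dt\le\tfrac12\|u_0\|_{H^1}^2.
\end{equation}
The theorem rests on the following estimates, which are linear in the highest-order energy.

\begin{lem}\label{key}
Under the assumptions of Theorem~\ref{thm1}, with $C=C(s,k,R)$,
\begin{align*}
|N_2|&\le\tfrac12D_2+C(B^2+D_1)E_2+CD_1,\\
|N_k|&\le\tfrac12D_k+C\big(B^2+(1+E_2^3)D_2\big)E_k\qquad(k\ge3).
\end{align*}
\end{lem}

\subsection{Global energy estimate}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The first estimate, \eqref{Ek}, \eqref{apriori} and Gronwall's inequality give \eqref{main} for $k=2$. Hence $(1+E_2^3)D_2$ is integrable on $(0,\infty)$, with a bound depending only on $s$ and $R$. The second estimate and Gronwall's inequality then give \eqref{main} for $k\ge3$.
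\end{proof}

\subsection{Proof of Lemma \ref{key}}

\noindent\emph{Step 1: Decomposition.}
Expand $N_k$ by the Leibniz rule. The term in which all derivatives fall on $\nabla u$ vanishes. In the other terms, every derivative of $u_2$ is a derivative of $\p_1u_2$ or of $\p_2u_2=-\p_1u_1$. Therefore $N_k=\mathcal N(u,u,u)$, where $\mathcal N(f,g,h)$ is a linear combination of integrals
\[
\int\p_1\p^af_i\,\p^bg_j\,\p^ch_l\,dx,\qquad|a|+|b|=|c|=k,\quad|b|\ge1.
\]
For $k=2$ we take the representation given by \eqref{grad}, which has this form. We telescope:
\[
N_k=\sum_{n\in\mathbb Z}I_n,\qquad I_n=\mathcal N(S_nu,S_nu,S_nu)-\mathcal N(S_{n-1}u,S_{n-1}u,S_{n-1}u).
\]
Write $S_n=S_{n-4}+\Delta_{n-3}+\dots+\Delta_n$ and expand. Each term of $I_n$ has an argument $\Delta_nu$, and it vanishes if both other arguments are $S_{n-4}u$. So in each remaining term at least two arguments are blocks $\Delta_iu$ with $n-3\le i\le n$. Let $\alpha_n$, $\alpha_n'$ and $\beta_n$ be the sums, over these $i$, of
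\[
\|\Delta_iu\|_{L^\infty},\qquad\|\nabla\Delta_iu\|_{L^\infty},\qquad\|\nabla^k\Delta_iu\|,
\]
respectively. We apply \eqref{moser} in two ways: with $m=k$, together with Bernstein's inequality for $\p_1$, and with $m=k-1$ to first derivatives of $f$ and $g$. This gives
\begin{align}
|I_n|&\le C2^n\Big(\alpha_n\beta_nE_k^{\frac12}+\beta_n^2\sum_{j\le n}\alpha_j\Big),\label{In1}\\
|I_n|&\le C\Big(\alpha_n'\beta_nE_k^{\frac12}+\beta_n^2\sum_{j\le n}\alpha_j'\Big).\label{In2}
\end{align}
We also record that
\begin{equation}\label{beta}
\sum_n2^{2sn}\beta_n^2\le CD_k,\qquad\sum_n2^{\frac74sn}\beta_n^2\le CE_k^{\frac18}D_k^{\frac78}.
\end{equation}

\noindent\emph{Step 2: Low frequencies.}
Since $1+\frac1r\ge2s$, we have $2^{n(1+1/r)}\le2^{2sn}$ for $n\le0$. By \eqref{b1} and the Cauchy--Schwarz inequality,
\[
\sum_{n\le0}2^n\alpha_n\beta_n\le CBD_k^{\frac12}.
\]
Next, $b_j\le CR^{3/4}(2^{-sj}B)^{1/4}$ and $\frac1r>\frac s4$. Thus, for $n\le0$,
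\[
2^n\sum_{j\le n}\alpha_j\le C2^{n(1+\frac1r-\frac s4)}B^{\frac14}\le C2^{\frac74sn}B^{\frac14}.
\]
By \eqref{In1}, \eqref{beta} and Young's inequality,
\begin{equation}\label{low}
\sum_{n\le0}|I_n|\le CBE_k^{\frac12}D_k^{\frac12}+CB^{\frac14}E_k^{\frac18}D_k^{\frac78}\le\tfrac14D_k+CB^2E_k.
\end{equation}

\noindent\emph{Step 3: High frequencies for $k\ge3$.}
By \eqref{b2}, $\alpha_n'\le C2^{-sn}D_2^{1/2}$, and also
\[
\alpha_j'\le C\min\{1,2^{j/2}\}\,2^{-sj/4}E_2^{\frac38}D_2^{\frac18}.
\]
The last bound is summable over $j\in\mathbb Z$. Hence \eqref{In2} and \eqref{beta} yield
\[
\sum_{n>0}|I_n|\le C(D_2E_kD_k)^{\frac12}+C(E_2^3D_2E_k)^{\frac18}D_k^{\frac78}\le\tfrac14D_k+C(1+E_2^3)D_2E_k.
\]
Together with \eqref{low}, this proves the second estimate.

\medskip
\noindent\emph{Step 4: High frequencies for $k=2$.}
Write $I_n=I_n'+I_n''$, where $I_n''$ comes from the last integral in \eqref{grad}. The terms of $I_n'$ have the form $\int\p_1f\,\nabla^2g\,\nabla^2h$, and one of $g,h$ is a block. Put
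\[
\theta=\frac1{1+s}\in\Big(\frac12,1\Big),\qquad\frac1q=s\theta=\frac{1-\theta}2+\frac{s\theta}2,\qquad\frac1m=\frac12-\frac1q.
\]
Since $\|\om\|_{L^{2/s}}\le\|\om_0\|_{L^{2/s}}\le CR$, interpolation gives $\|\Delta_j\om\|_{L^q}\le C(2^{-sj}D_1^{1/2})^{1-\theta}$. By \eqref{b3},
\[
\|\p_1f\|_{L^q_{x_1}L^\infty_{x_2}}\le C\sum_{j\le n}2^{sj(2\theta-1)}D_1^{\frac{1-\theta}2}\le C2^{sn(2\theta-1)}D_1^{\frac{1-\theta}2}.
\]
We estimate the block in $L^2$ by $C2^{-sn}D_2^{1/2}$. We estimate the remaining factor in $L^m_{x_1}L^2_{x_2}$, using $\dot H^{1/q}(\R)\hookrightarrow L^m(\R)$, by $CE_2^{(1-\theta)/2}D_2^{\theta/2}$. Since $2\theta-1<1$,
\[
\sum_{n>0}|I_n'|\le C(D_1E_2)^{\frac{1-\theta}2}D_2^{\frac{1+\theta}2}\le\tfrac18D_2+CD_1E_2.
\]

For $I_n''$, let $\om^\flat=S_0\om$ and $\om^\sharp=\om-\om^\flat$. Summing the telescoping series and integrating by parts, we find
\[
\sum_{n>0}I_n''=\int\om\,\p_1\om\,\p_2\om^\sharp\,dx-\frac12\int(\om+\om^\flat)\,\om^\sharp\,\p_1\p_2\om^\flat\,dx.
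\]
The last factor of each integrand is bounded in $L^2$ by $CD_2^{1/2}$, and the first is bounded in $L^{4/s}$ by $CR$. For the middle factors, the embedding $\dot H^{s/2}(\R^2)\hookrightarrow L^{4/(2-s)}$ gives
\[
\|\p_1\om\|_{L^{4/(2-s)}}+\|\om^\sharp\|_{L^{4/(2-s)}}\le C\|\La^s\om\|_{\dot H^{1-s/2}}\le CD_1^{\frac s4}D_2^{\frac12-\frac s4}.
\]
Therefore $|\sum_{n>0}I_n''|\le CD_1^{s/4}D_2^{1-s/4}\le\frac18D_2+CD_1$. With \eqref{low}, this proves the first estimate. \qed

\begin{rem}
For $\frac34<s\le1$, the bound \eqref{In1} also gives global existence for arbitrary $H^k$ data, $k\ge2$. Indeed, \eqref{In1} and \eqref{b2} imply
\[
|N_k|\le C\|\La^{\frac12}\nabla u\|\|\La^{\frac12}\nabla^ku\|E_k^{\frac12}+C\|u_0\|_{H^1}\|\La^{\frac34}\nabla^ku\|^2\le\tfrac12D_k+C(1+D_1)E_k,
\]
where the last constant depends on $\|u_0\|_{H^1}$. One then applies Gronwall's inequality and Lemma~\ref{weak}.
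\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{s4}

Now $s=1$, and we keep the notation $E_k,D_k$. Lemma~\ref{diss} is no longer available. We replace it by a bounded weight that produces an additional damping term.

\subsection{Construction of the weight}

Let $M=\|\om_0\|_{L^1}>0$, let $\eta$ be a standard mollifier, and let $u$ be the smooth solution with datum $\eta*u_0$. Let $\Theta$ solve
\[
\p_t\Theta+u\cdot\nabla\Theta=\p_1^2\Theta,\qquad\Theta(0)=\eta*|\om_0|.
\]
Then $|\om|\le\Theta$ by the maximum principle, and $\int\Theta\,dx=M$. On bounded time intervals, all derivatives of $\Theta$ are bounded in $L^1\cap L^\infty$. Define the following functions of $(t,x_1)$:
\[
\rho=\frac1M\int_\R\Theta\,dx_2,\qquad q=\int_{-\infty}^{x_1}\rho\in[0,1],\qquad w=1+\frac{q^2}{64},\qquad U=\sup_{x_2}|u_1|.
\]
Integration of the equation for $\Theta$ gives
\begin{equation}\label{qeq}
\p_tq=\p_1\rho-J,\qquad J=\frac1M\int_\R u_1\Theta\,dx_2,\qquad|J|\le U\rho.
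\end{equation}
Since $\p_2u_1=\p_1u_2-\om$, we have $U^2\le2MU\rho+2\int|u_1||\p_1u_2|\,dx_2$. Hence
\begin{equation}\label{Urho}
U^2\le4M^2\rho^2+e,\qquad e=4\int_\R|u_1||\p_1u_2|\,dx_2,\qquad\|e\|_{L^1(\R)}\le4\|u_0\|\|\p_1u\|.
\end{equation}

\subsection{Weighted estimate of the vertical derivatives}

Let $g=\p_2^ku_1$, $G=\|g\|_{L^2_{x_2}}$ and $H=\|\p_1g\|_{L^2_{x_2}}$. Using $\p_2u_2=-\p_1u_1$, we see that the commutator $[\p_2^k,u\cdot\nabla]u_1$ is a linear combination of the products $\p_1\p_2^iu_1\,\p_2^{k-i}u_1$. By Lemma~\ref{split},
\[
\p_tg+u\cdot\nabla g-\p_1^2g=F_0+\p_1(F_1-\p_2^k\Pi),
\]
with $\|F_0\|_{L^2_{x_2}}\le CUH$ and $\|F_1\|_{L^2_{x_2}}\le CUG$. We multiply by $2wg$ and integrate over $\R^2$. By \eqref{qeq}, $\p_tw=\frac q{32}(\p_1\rho-J)$, and we integrate the term with $\p_1\rho$ by parts. The result is
\begin{align*}
&\frac d{dt}\int wg^2+2\int w(\p_1g)^2+\frac1{32}\int\rho^2g^2\\
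&\quad=-\frac18\int q\rho\,g\,\p_1g+\frac1{32}\int q(u_1\rho-J)g^2+2\int wgF_0-2\int\p_1(wg)(F_1-\p_2^k\Pi).
\end{align*}
The first term on the right is at most $\frac12\|\p_1g\|^2+\frac1{128}\int\rho^2g^2$. Since $|\p_1w|\le\rho/32$, the other three are bounded by
\[
C\int_\R(H+\rho G)\big(UG+\|\p_2^k\Pi\|_{L^2_{x_2}}\big)\,dx_1.
\]
Young's inequality gives, with $C_k$ depending only on $k$,
\[
\frac d{dt}\int wg^2\,dx+\|\p_1g\|^2+\frac1{64}\int_\R\rho^2G^2\,dx_1\le C_k\int_\R U^2G^2\,dx_1+C_k\|\p_2^k\Pi\|^2.
\]
Suppose that $256\,C_kM^2\le1$. By \eqref{Urho}, the part of $U^2$ containing $\rho^2$ is then absorbed on the left. For the other part,
\[
C_k\int_\R eG^2\,dx_1\le2C_k\|e\|_{L^1}\|g\|\|\p_1g\|\le\tfrac12\|\p_1g\|^2+C\|u_0\|^2D_{k-1}E_k.
\]
Finally, $-\Delta\Pi=2(\p_1u_1)^2+2\p_1u_2\,\p_2u_1$. Products of two $H^{k-1}$ functions lie in $H^{k-2}$, so
\[
\|\p_2^k\Pi\|^2\le\|\p_2^{k-2}\Delta\Pi\|^2\le CD_{k-1}E_k.
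\]
We conclude that
\begin{equation}\label{vert}
\frac d{dt}\int wg^2\,dx+\frac12\|\p_1g\|^2\le C(1+\|u_0\|^2)D_{k-1}E_k.
\end{equation}

\subsection{Horizontal derivatives and closure}

By \eqref{moser}, $\|[\p_1^k,u\cdot\nabla]u\|\le C\|\p_1u\|_{H^k}\|u\|_{H^k}$. Also $\|\p_1^ku\|^2\le D_{k-1}$. Thus
\begin{equation}\label{hor}
\frac d{dt}\|\p_1^ku\|^2+2\|\p_1^{k+1}u\|^2\le C(D_kD_{k-1}E_k)^{\frac12}.
\end{equation}
Let $\mathcal E_k=\|u\|^2+\|\p_1^ku\|^2+\int wg^2\,dx$. Since $u$ is divergence-free and $|\xi|^{k+1}\le C(|\xi_1|^k|\xi|+|\xi_2|^{k+1})$, we have
\[
\mathcal E_k\approx E_k,\qquad\|\p_1u\|^2+\|\p_1^{k+1}u\|^2+\|\p_1g\|^2\approx D_k.
\]
Adding \eqref{energy}, \eqref{vert} and \eqref{hor}, we obtain
\[
\frac d{dt}\mathcal E_k+cD_k\le C(1+\|u_0\|^2)D_{k-1}\mathcal E_k.
\]
By \eqref{energy}, $D_1$ is integrable in time. Gronwall's inequality and induction on $k$ now give \eqref{main}, provided that $M\le c_k:=\min_{2\le j\le k}(256\,C_j)^{-1/2}$. \qed

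\section{Proof of Theorem \ref{thm3}}\label{s5}

The following lemma constructs a thin flow, at small viscosity, that amplifies still thinner perturbations by a large factor.

\begin{lem}\label{ampl}
Let $\frac34<s\le1$, $1\le p\le2$ and $k\ge2$. There is $c_0=c_0(k)>0$ such that, for every $T\ge1$, there are $\mu\in(0,1)$ and $C_T>0$ with the following property. For each $h>0$ with $h^{4s-3}\le\mu^4$ there is a divergence-free $u_0\in C_c^\infty$ with
\begin{equation}\label{base}
\|u_0\|\le C_Th^{\frac12},\qquad\|\nabla^ku_0\|\le C_Th^{\frac12-k},\qquad\|\om_0\|_{L^p}\le C_Th^{\frac1p-1}.
\end{equation}
Moreover, for each $\beta>0$ there are divergence-free $u_0^\delta\in C_c^\infty$ such that, as $\delta\to0$,
\begin{equation}\label{pert}
\|u_0^\delta-u_0\|+\|\om_0^\delta-\om_0\|_{L^p}\to0,\qquad\|\nabla^k(u_0^\delta-u_0)\|\to\beta,
\end{equation}
and the corresponding solutions of \eqref{NS} with $\nu=\mu$ satisfy
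\[
\liminf_{\delta\to0}\|\nabla^ku^\delta(T)\|\ge c_0(1+T)^{k-1}\beta.
\]
\end{lem}

\subsection{Norm inflation and generic growth}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Choose $T$ with $c_0(1+T)^{k-1}\varepsilon>2K$, and let $\mu$ be given by Lemma~\ref{ampl}. The map
\[
\mathcal Su(t,x)=\mu^{-1}L^{1-2s}u(\mu^{-1}L^{-2s}t,x/L)
\]
takes solutions with viscosity $\mu$ to solutions with viscosity $1$. The condition $p>p_s$ is equivalent to $(4s-3)(1-\frac1p)>1+\frac1p-2s$. We may therefore choose $\kappa\in(0,4s-3)$ with $\kappa(1-\frac1p)>1+\frac1p-2s$. Take $h=L^{\kappa-1}$, which is admissible for large $L$. By \eqref{base},
\[
\|\mathcal Su_0\|_{X_p^k}\le C_T\mu^{-1}\Big(L^{\frac{3-4s+\kappa}2}+L^{1+\frac1p-2s-\kappa(1-\frac1p)}\Big).
\]
Both exponents are negative, so we can fix $L$ with $\|\mathcal Su_0\|_{X_p^k}\le\varepsilon/4$. The map $\mathcal S$ multiplies the $\dot H^k$ seminorm by $\lambda=\mu^{-1}L^{2-2s-k}$. Take $\beta=\varepsilon/(2\lambda)$. For small $\delta$, we have $\|\mathcal Su_0^\delta\|_{X_p^k}\le\varepsilon$, while $\|\nabla^k\mathcal Su^\delta\|\ge K$ at time $\mu L^{2s}T$.

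(ii) Let $\mathcal F_n$ be the set of data in $X_p^k$ with $\sup_t\|u(t)\|_{H^k}\le n$. It is invariant under translations. By Lemma~\ref{weak}, it contains every element of $X_p^k$ that is a weak $H^k$ limit of a sequence in $\mathcal F_n$. In particular it is closed.

Suppose that $\mathcal F_n$ contains a closed ball with center $u_0$ and radius $\varepsilon$. Let $w_0$ be given by (i) with $K=n+1$. Then $u_0+w_0(\cdot+je_1)\in\mathcal F_n$, and hence $u_0(\cdot-je_1)+w_0\in\mathcal F_n$. Letting $j\to\infty$ gives $w_0\in\mathcal F_n$, a contradiction. By Baire's theorem, the complement of $\bigcup_n\mathcal F_n$ is a dense $G_\delta$. It is the set in (ii), because $\|u(t)\|$ is bounded and $\|u(t)\|_{H^k}$ is locally bounded.
\end{proof}

\subsection{Proof of Lemma \ref{ampl}}

Below, $C_T$ does not depend on $\mu,h,\beta,\delta$.

\medskip
\noindent\emph{Step 1: The flow on the axis.}
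Choose $V_0\in C_c^\infty(\R)$ with $V_0(x)=x$ on $[-1,1]$ and $V_0'\ge-\frac1{2T}$. The solution of $V_t+VV_x=0$, $V(0)=V_0$, is smooth and compactly supported on $[0,T]$, and
\[
V(t,x)=\frac x{1+t}\qquad\text{for }|x|\le1+t.
\]
Let $u_0=-\nabla^\perp[V_0(x_1)\,x_2\,\chi(x_2/h)]$. Then \eqref{base} holds, $\om_0$ is odd in $x_2$ with $\|\om_0\|\le C_Th^{-1/2}$, and $u_{0,1}(\cdot,0)=V_0$. Let $u$ be the solution with $\nu=\mu$, and let $v,P$ be as in Lemma~\ref{axis}. We have
\[
\|\La^{2-s}u\|\le\|\La^su\|^{2s-1}\|\La^s\om\|^{2-2s},
\]
so \eqref{press} and \eqref{energy} give
\[
\mu\int_0^\infty\|P\|_{\dot H^{1-s}}^2\,dt\le C\|u_0\|^{4s-1}\|\om_0\|^{5-4s}\le C_Th^{4s-3}\le C_T\mu^4.
\]
The difference $w=v-V$ vanishes at $t=0$ and solves
\[
w_t+ww_x+(Vw)_x+\mu\La^{2s}w=-P_x-\mu\La^{2s}V.
\]
Therefore
\[
\frac d{dt}\|w\|^2+\mu\|w\|_{\dot H^s}^2\le C_T\|w\|^2+C_T\mu^2+\mu^{-1}\|P\|_{\dot H^{1-s}}^2,
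\]
and $\sup_{t\le T}\|w\|^2+\mu\int_0^T\|w\|_{\dot H^s}^2\,dt\le C_T\mu^2$. Since $\frac{1-s}s<\frac13$, interpolation yields
\begin{equation}\label{wsmall}
\|w\|_{L^\infty(0,T;L^2)}\le C_T\mu,\qquad\|w\|_{L^2(0,T;H^{1-s})}\le C_T\mu^{\frac56}.
\end{equation}

\noindent\emph{Step 2: The perturbation.}
Fix $\phi=\phi(x,z)\in C_c^\infty((-1,1)\times\R)$ with $\|\p_z^{k+1}\phi\|=1$, and set
\[
u_0^\delta=u_0+\beta\delta^{k+\frac12}\nabla^\perp[\phi(x_1,x_2/\delta)].
\]
Then \eqref{pert} holds. In this step, $O(\cdot)$ refers to $\delta\to0$ with $u$ and $\beta$ fixed. The $L^2$ estimate for the difference of two solutions gives $\sup_{t\le T}\|u^\delta-u\|=O(\delta^k)$. Define
\[
Z(t,x,z)=(\p_z^2\phi)\Big(\frac x{1+t},(1+t)z\Big),\qquad\zeta=\beta\delta^{k-\frac32}Z(t,x_1,x_2/\delta).
\]
Note that $Z_t+VZ_x-zV_xZ_z=0$. The error $y=\om^\delta-\om-\zeta$ satisfies $\|y(0)\|=O(\delta^{k+1})$ and
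\[
\p_ty+u^\delta\cdot\nabla y+\mu\La^{2s}y=-(u^\delta-u)\cdot\nabla(\om+\zeta)-(\p_t+u\cdot\nabla+\mu\La^{2s})\zeta.
\]
The first term on the right is $O(\delta^k(1+\delta^{k-5/2}))=o(\delta^{k-1})$ in $L^2$, because $k\ge2$. For the second, we use $u_1=v+O(|x_2|)$ and $u_2=-x_2v_x+O(x_2^2)$. Up to an error $O(\delta^k)$ in $L^2$, this term equals
\[
-\beta\delta^{k-\frac32}\big[w(Z_x+zZ_{xz})-\p_x(wzZ_z)+\mu\La^{2s}Z\big](t,x_1,x_2/\delta).
\]
We perform the $L^2$ estimate for $y$. The term in divergence form is paired with the dissipation, using $\|\La^{1-s}(wzZ_z)\|\le C_T\|w\|_{H^{1-s}}$. By \eqref{wsmall},
\begin{equation}\label{ysmall}
\limsup_{\delta\to0}\delta^{1-k}\|y(T)\|\le C_T\beta\big(\mu+\mu^{-\frac12}\mu^{\frac56}\big)\le C_T\beta\mu^{\frac13}.
\end{equation}

\noindent\emph{Step 3: The lower bound.}
Let $\mathcal P_N$ be the projection onto vertical frequencies $|\xi_2|\ge N$. The number $2c_0:=\|\mathcal P_1\p_z^2\phi\|$ is positive, since $\phi$ has compact support. Choose $\mu$ so small that the right-hand side of \eqref{ysmall} is at most $c_0\beta$. For $N=(1+T)/\delta$, we have
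\[
\|\mathcal P_N\zeta(T)\|=2c_0\beta\delta^{k-1},\qquad\|\mathcal P_N\om(T)\|=O(\delta^k).
\]
Hence
\[
\|\nabla^ku^\delta(T)\|\ge N^{k-1}\|\mathcal P_N\om^\delta(T)\|\ge(1+T)^{k-1}\big(c_0\beta-o(1)\big),
\]
which proves the lemma. \qed

\section{Proof of Theorem \ref{thm4}}\label{s6}

Let $s=\nu=1$ and $a=a(\Gamma)$, and let $v,P$ be as in Lemma~\ref{axis}. Let $B_t$ be a standard Brownian motion. The vorticity is transported by the diffusion
\begin{equation}\label{sde}
d\mathsf X=u_1(t,\mathsf X,\mathsf Y)\,dt+\sqrt2\,dB,\qquad d\mathsf Y=u_2(t,\mathsf X,\mathsf Y)\,dt,
\end{equation}
which does not cross the axis $x_2=0$. More precisely, duality with the backward Kolmogorov equation gives, for Borel sets $Q\subset\{x_2>0\}$,
\begin{equation}\label{FK}
\int_Q\om(t)\,dx=\int_{z_2>0}\om_0(z)\,\mathbb P_z\big((\mathsf X_t,\mathsf Y_t)\in Q\big)\,dz.
\end{equation}
In particular, $\om\ge0$ in the upper half-plane, and its integral there equals $\Gamma$ for all $t$.

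We follow those paths on which the horizontal motion has no drift. They have probability about $t^{-a}$, and they approach the axis like $t^{-a}$. Both rates come from the next lemma. We use Girsanov's theorem and the law of large numbers for continuous local martingales \cite{RY}. The latter implies that $M_t=o(\log t)$ almost surely on the event $\{\langle M\rangle_t=O(\log t)\}$.

\begin{lem}\label{path}
Let $x\in\R$ and $X_t=x+\sqrt2B_t$. Almost surely, as $t\to\infty$,
\[
\frac14\int_1^tv^2(\tau,X_\tau)\,d\tau\sim a\log t,\qquad\int_1^tv_x(\tau,X_\tau)\,d\tau\sim a\log t.
\]
\end{lem}

The density of $X_t$ is at most $t^{-1/2}$. Hence, for $F\in L^2(\R)$,
\begin{equation}\label{dens}
\mathbb E|F(X_t)|^2\le t^{-\frac12}\|F\|^2.
\end{equation}

\subsection{Growth of the vorticity gradient}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm4}]
Fix $z=(x,y)$ with $y>0$. Let $X_t=x+\sqrt2B_t$, and let $Y$ solve $\dot Y=u_2(t,X_t,Y)$, $Y_0=y$. Since $u_1$ is bounded on finite time intervals, Girsanov's theorem gives
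\begin{equation}\label{girs}
\mathbb P_z\big((\mathsf X_t,\mathsf Y_t)\in Q\big)=\mathbb E\big[\mathcal G_t\mathbf 1_Q(X_t,Y_t)\big],\qquad
\log\mathcal G_t=\int_0^t\frac{u_1}{\sqrt2}\,dB-\frac14\int_0^tu_1^2\,d\tau,
\end{equation}
where $u_1$ is evaluated at $(\tau,X_\tau,Y_\tau)$. Define
\[
A_t=\|\p_1\p_2u_1(t,X_t,\cdot)\|_{L^2(\R)},\qquad A_t'=\|\p_2u_1(t,X_t,\cdot)\|_{L^2(\R)}.
\]
By incompressibility and the Cauchy--Schwarz inequality,
\begin{equation}\label{near}
\Big|\frac d{dt}\log Y_t+v_x(t,X_t)\Big|\le Y_t^{\frac12}A_t,\qquad|u_1(t,X_t,Y_t)-v(t,X_t)|\le Y_t^{\frac12}A_t'.
\end{equation}
Choose $b$ with $\frac12<b<a$. By \eqref{dens} and \eqref{energy},
\begin{equation}\label{errors}
\mathbb E\int_1^\infty\big(t^{-\frac b2}A_t+t^{-b}(A_t')^2\big)dt\le\int_1^\infty\big(t^{-\frac b2-\frac14}\|\p_1\om\|+t^{-b-\frac12}\|\om_0\|^2\big)dt<\infty.
\end{equation}
Together with Lemma~\ref{path}, this shows that
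\[
K=\sup_{t\ge1}\Big(b\log t-\int_1^tv_x(\tau,X_\tau)\,d\tau\Big)+\int_1^\infty t^{-\frac b2}A_t\,dt
\]
is finite almost surely. It is nonnegative and does not depend on $y$.

Since $|u_2|\le C|x_2|$ for $t\le1$, we have $Y_1\le C_1y$ with a deterministic $C_1$. As long as $Y_\tau\le\tau^{-b}$ on $[1,t]$, the first inequality in \eqref{near} gives $Y_t\le C_1ye^Kt^{-b}$. By continuity, $Y_t<t^{-b}$ for all $t\ge1$ on the event
\[
\Omega_z=\{C_1ye^K<1\}.
\]
For fixed $x$, we have $\mathbb P(\Omega_z)\to1$ as $y\to0$. Almost surely on $\Omega_z$, it follows from \eqref{near}, \eqref{errors} and Lemma~\ref{path} that
\[
\log Y_t\sim-a\log t,\qquad\frac14\int_0^tu_1^2\,d\tau\sim a\log t,
\]
and consequently $\log\mathcal G_t\sim-a\log t$.

For $\eta>0$, let $\ell=t^{\frac12+\eta}$, $d=t^{-a+\eta}$ and $Q_t=(-\ell,\ell)\times(0,d)$. Almost surely on $\Omega_z$, we have $(X_t,Y_t)\in Q_t$ and $\mathcal G_t\ge t^{-a-\eta}$ for all large $t$. By \eqref{girs} and Fatou's lemma,
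\[
\liminf_{t\to\infty}t^{a+\eta}\,\mathbb P_z\big((\mathsf X_t,\mathsf Y_t)\in Q_t\big)\ge\mathbb P(\Omega_z).
\]
For each $x\in I$, the right-hand side is positive for all small $y$, and $\om_0(x,y)>0$ there. By \eqref{FK} and Fatou's lemma again, there is $c>0$ such that
\[
\int_{Q_t}\om(t)\,dx\ge ct^{-a-\eta}\qquad\text{for all large }t.
\]
On the other hand, $\om$ vanishes on the axis, so
\[
\int_{Q_t}\om\,dx\le(2\ell)^{\frac12}d^{\frac32}\|\p_2\om\|,\qquad\int_{Q_t}\om\,dx\le\ell d^2\|\p_2\om\|_{L^\infty}.
\]
Thus $\|\p_2\om(t)\|\ge ct^{\frac a2-\frac14-3\eta}$ and $\|\p_2\om(t)\|_{L^\infty}\ge ct^{a-\frac12-4\eta}$ for large $t$. Since $\eta$ is arbitrary, the lower bounds follow.
\end{proof}

\subsection{Proof of Lemma \ref{path}}

\noindent\emph{Step 1: Comparison with the self-similar wave.}
For odd vorticity, the Biot--Savart law reads
\[
v(t,x)=\frac1\pi\int_{z_2>0}\frac{z_2\,\om(t,z)}{(x-z_1)^2+z_2^2}\,dz.
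\]
Thus $v\ge0$, $\int v\,dx=\Gamma$, and $v(0,x)=O(|x|^{-2})$. By \eqref{burgers}, the function $W=\int_{-\infty}^xv\in[0,\Gamma]$ solves
\begin{equation}\label{HJ}
W_t+\tfrac12v^2+P=v_x.
\end{equation}
Its Hopf--Cole transform \cite{Hopf}, $\Phi=e^{-W/2}$, therefore solves $\Phi_t-\Phi_{xx}=\frac12P\Phi$. We compare it with the solution of the heat equation
\[
\Phi_*=e^{-\Gamma/2}+(1-e^{-\Gamma/2})\int_{x/\sqrt t}^\infty\gamma,\qquad v_*:=-2\p_x\log\Phi_*=t^{-\frac12}f_\Gamma(x/\sqrt t).
\]
Both $\Phi$ and $\Phi_*$ take values in $[e^{-\Gamma/2},1]$. Their difference $\Psi$ lies in $L^2(\R)$ at $t=0$. Duhamel's formula and the energy inequality give
\[
\sup_{\tau\le t}\|\Psi(\tau)\|+\|\Psi_x\|_{L^2(0,t;L^2)}\le C\Sigma(t),\qquad\Sigma(t)=1+\int_0^t\|P\|\,d\tau.
\]
By \eqref{press}, $\|P\|\le C\|u_0\|^{1/2}\|\p_1u\|^{3/2}$, and so $P\in L^{4/3}(0,\infty;L^2)$. For $j\ge0$, let $T_j=[2^j,2^{j+1}]$ and $\epsilon_j=2^{-j/4}\Sigma(2^{j+1})$. H\"older's inequality gives
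\[
\epsilon_j\le C2^{-j/4}+\sum_{i=0}^j2^{(i-j)/4}\|P\|_{L^{4/3}(T_i;L^2)},
\]
so $(\epsilon_j)\in\ell^{4/3}$. Since $|v-v_*|\le C(|\Psi_x|+t^{-1/2}|\Psi|)$, \eqref{dens} yields
\[
\mathbb E\int_{T_j}|v-v_*|^2(t,X_t)\,dt\le C\epsilon_j^2,\qquad\mathbb E\int_{T_j}|P(t,X_t)|\,dt\le\epsilon_j.
\]
Both $\sum\epsilon_j^2$ and $\sum\epsilon_j/(j+1)$ converge. Using Kronecker's lemma for the second series, we obtain, almost surely,
\begin{equation}\label{as}
\int_1^\infty|v-v_*|^2(t,X_t)\,dt<\infty,\qquad\int_1^t|P(\tau,X_\tau)|\,d\tau=o(\log t).
\end{equation}

\noindent\emph{Step 2: The two limits.}
The process $O_r=\sqrt2e^{-r/2}B_{e^r}$ is a stationary ergodic Ornstein--Uhlenbeck process with marginal density $\gamma$. Since $f_\Gamma$ is bounded and Lipschitz, the ergodic theorem gives
\[
\int_1^tv_*^2(\tau,X_\tau)\,d\tau=\int_0^{\log t}f_\Gamma^2(xe^{-r/2}+O_r)\,dr\sim4a\log t.
\]
With \eqref{as}, this proves the first assertion. By It\^o's formula and \eqref{HJ},
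\[
dW(t,X_t)=\big(2v_x-\tfrac12v^2-P\big)\,dt+\sqrt2\,v\,dB.
\]
Here $W$ is bounded, while the stochastic integral and the integral of $P$ are $o(\log t)$. Hence the first assertion implies the second. \qed

\subsection{The size of $a(\Gamma)$}

It remains to prove the last part of Theorem~\ref{thm4}. By \eqref{adef}, $f_\Gamma$ and $a(\Gamma)$ increase with $\Gamma$. We have $f_\Gamma'=\frac12f_\Gamma(f_\Gamma-y)$ and $\gamma'=-\frac y2\gamma$. Integration by parts therefore gives $\int yf_\Gamma\gamma=\frac12\int f_\Gamma^2\gamma=2a$. The functions $1$ and $y/\sqrt2$ are orthonormal in $L^2(\gamma\,dy)$, so Bessel's inequality implies
\[
4a-2a^2\ge\Big(\int f_\Gamma\gamma\,dy\Big)^2.
\]
Let $N(y)=\int_y^\infty\gamma$. By monotone convergence, the symmetry $N(-y)=1-N(y)$, and Jensen's inequality,
\[
\lim_{\Gamma\to\infty}\int f_\Gamma\gamma=2\int\frac{\gamma^2}N=\int\frac{\gamma^2}{N(1-N)}\ge\exp\Big(\int\gamma\log\gamma-2\int_0^1\log\tau\,d\tau\Big)=\frac{e^{3/2}}{\sqrt{4\pi}}.
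\]
Now $e^3/(4\pi)>1.598$, whereas $4a-2a^2\le1.595$ for $0\le a\le0.55$. Hence $a(\Gamma)>0.55$ for large $\Gamma$, and then $(2a-1)/4>1/40$. This completes the proof of Theorem~\ref{thm4}. \qed

\appendix
\section{Proofs of the Lemmas in Section \ref{s2}}\label{aA}

\begin{proof}[Proof of Lemma~\ref{weak}]
Uniqueness follows from the argument of Yudovich \cite{Yud}. Since $\|\nabla u\|_{L^q}\le Cq\|u\|_{H^2}$ for $q\ge2$, the difference $w$ of two solutions satisfies $\frac d{dt}\|w\|^2\le Cq\|w\|^{2-2/q}$. Thus $\|w(t)\|^2\le(Ct)^q$. Letting $q\to\infty$ gives $w=0$ for $t<1/C$, and we iterate.

For the second assertion, $\p_tu^{(n)}$ is bounded in $L^\infty(0,T;L^2)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging in $C([0,T];L^2_{\rm loc})$. The limit is a solution in $L^\infty(0,T;H^k)$ with datum $u_0$, and it is unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bern}]
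We use the elementary inequality
\[
\|f\|_{L^r_{x_1}L^\infty_{x_2}}^r\le r\int|f|^{r-1}|\p_2f|\,dx
\]
and the Calder\'on--Zygmund bound $\|\nabla u\|_{L^p}\le C\|\om\|_{L^p}$. If $r=3-\frac2p$, then $(r-1)\frac p{p-1}=2$. For $f=\Delta_ju$, the right-hand side is thus at most $C\|\Delta_ju\|^{r-1}\|\Delta_j\om\|_{L^p}$, and Bernstein's inequality in $x_1$ gives \eqref{b1}. With $r=2$ we get $\|\Delta_jf\|_{L^\infty}^2\le C2^j\|\Delta_jf\|\|\p_2\Delta_jf\|$, which implies \eqref{b2}. With $r=q$ and $f=\p_1\Delta_ju$, we have $\|f\|_{L^q}\le C\|\Delta_j\om\|_{L^q}$ and $\|\p_2f\|_{L^q}\le C2^j\|\Delta_j\om\|_{L^q}$. This gives \eqref{b3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{diss}]
Let $\om_h=\om(\cdot+he_1)$ and $\Phi(z)=(z^2+\delta^2)^{p/2}-\delta^p$. Then $\Phi(z)\le|z|^p$ and $\Phi''(z)\ge p(p-1)(z^2+\delta^2)^{p/2-1}$. Multiplying \eqref{vort} by $\Phi'(\om)$ gives
\[
\frac d{dt}\int\Phi(\om)\,dx+c_s\iint\frac{(\Phi'(\om_h)-\Phi'(\om))(\om_h-\om)}{|h|^{1+2s}}\,dx\,dh=0.
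\]
Integrating in time and letting $\delta\to0$, we obtain
\[
\int_0^\infty\!\!\iint\frac{|\om_h-\om|^2(|\om_h|+|\om|)^{p-2}}{|h|^{1+2s}}\,dx\,dh\,dt\le C\|\om_0\|_{L^p}^p.
\]
By H\"older's inequality,
\[
\|\om_h-\om\|_{L^p}^2\le C\|\om_0\|_{L^p}^{2-p}\int|\om_h-\om|^2(|\om_h|+|\om|)^{p-2}\,dx.
\]
The kernel $K_j$ of $\Delta_j$ is even and has mean zero, so $\|\Delta_j\om\|_{L^p}^2\le C\int|K_j(h)|\|\om_h-\om\|_{L^p}^2\,dh$. Since $\sum_j2^{2sj}|K_j(h)|\le C|h|^{-1-2s}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
We use the Coifman--Meyer theorem \cite{CM,GT}: a bilinear Fourier multiplier on $\R$ whose symbol is homogeneous of degree zero and smooth away from the origin is bounded from $L^2\times L^\infty$ and from $L^\infty\times L^2$ into $L^2$. Let $T_1,T_2$ act in $x_2$ with symbols
\[
\frac{\eta^{k+i}\zeta^{k-i}}{\eta^{2k}+\zeta^{2k}},\qquad\frac{\eta^i\zeta^{2k-i}}{\eta^{2k}+\zeta^{2k}}.
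\]
Then $\p_2^if\,\p_2^{k-i}h=T_1(\p_2^kf,h)+T_2(f,\p_2^kh)$. We apply this identity to the pair $(\p_1f,f)$ and take
\[
F_0=T_1(\p_1\p_2^kf,f)-T_2(f,\p_1\p_2^kf),\qquad F_1=T_2(f,\p_2^kf).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{axis}]
Equation \eqref{burgers} is the first component of \eqref{NS} on the axis, where $u_2=0$. As in \cite{WWZ}, write
\[
\widehat\Pi=-\widehat{u_2^2}-\frac{\xi_1^2}{|\xi|^2}\widehat{(u_1^2-u_2^2)}-\frac{2\xi_1\xi_2}{|\xi|^2}\widehat{u_1u_2}.
\]
The first term does not contribute on the axis. For fixed $\xi_1$, the other two multipliers are convolutions in $x_2$ with kernels bounded by $|\xi_1|e^{-|\xi_1||x_2|}$. Hence
\[
|\widehat P(\xi_1)|\le C|\xi_1|\int_\R|\mathcal F_{x_1}(u\otimes u)(\xi_1,x_2)|\,dx_2.
\]
Minkowski's inequality and the fractional Leibniz rule $\|fg\|_{\dot H^m}\le C(\|f\|_{L^\infty}\|g\|_{\dot H^m}+\|g\|_{L^\infty}\|f\|_{\dot H^m})$, $m>0$, see \cite{GO}, give
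\[
\|P\|_{\dot H^{1-s}}\le C\int_\R\|u\|_{L^\infty_{x_1}}\|\La^{2-s}u\|_{L^2_{x_1}}\,dx_2\le C\|u\|^{\frac12}\|\p_1u\|^{\frac12}\|\La^{2-s}u\|.\qedhere
\]
\end{proof}

\section{Decay Estimates}\label{aB}

We prove Corollary~\ref{cor}. The bounds below are uniform under mollification of the data, so we may consider smooth solutions.

For $\lambda>0$, let $\Phi_\lambda(z)=z^2$ if $|z|\le\lambda$, and $\Phi_\lambda(z)=2\lambda|z|-\lambda^2$ otherwise. This function is convex, and $z^2\le\Phi_\lambda(z)+\lambda^{-2}z^4$. The one-dimensional Sobolev inequality in each variable gives
\[
\|\om\|_{L^4}^4\le C\big\||\xi_1\xi_2|^{\frac14}\widehat\om\big\|^4\le C\|\La^s\om\|\|\om\|_{H^1}^3.
\]
By \eqref{energy}, for each $t>0$ there is $\tau\le t$ with $\|\La^s\om(\tau)\|\le Ct^{-1/2}$. Using \eqref{main}, we get
\[
\|\om(t)\|^2\le\|\om(\tau)\|^2\le\int\Phi_\lambda(\om_0)\,dx+C\lambda^{-2}t^{-\frac12}.
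\]
Letting $t\to\infty$ and then $\lambda\to0$ shows that $\|\om(t)\|\to0$. Since $\|u\|_{L^\infty}\le C\|u\|^{1/3}\|\om\|^{1/3}\|\nabla\om\|^{1/3}$, also $\|u(t)\|_{L^\infty}\to0$.

For the rate, we split the frequencies as in \cite{Sch}, here into the regions $|\xi_1|>\lambda$, $|\xi_2|>N$ and the remaining rectangle. By the Hausdorff--Young inequality,
\[
\|\om\|\le\lambda^{-s}\|\La^s\om\|+N^{1-k}\|u\|_{H^k}+C(\lambda N)^\sigma\|\om_0\|_{L^q}.
\]
Optimizing in $N$ gives $\|\om\|\le\lambda^{-s}\|\La^s\om\|+C\lambda^{\sigma_k}$, where $\sigma_k=\frac{(k-1)\sigma}{k-1+\sigma}$. Choosing $\lambda$ with $C\lambda^{\sigma_k}=\frac12\|\om\|$ and using \eqref{energy}, we obtain
\[
\frac d{dt}\|\om\|^2\le-c\|\om\|^{2+2s/\sigma_k}.
\]
Therefore $\|\om(t)\|\le C(1+t)^{-\sigma_k/(2s)}$. \qed

\begin{thebibliography}{99}\small
\bibitem{AS} T. Alazard and A. R. Said, Generic small-scale creation in the two-dimensional Euler equation, arXiv:2603.13079.
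\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.
\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015), 97--157.
\bibitem{CG} C. Cao and Y. Guo, On the two-dimensional Navier-Stokes equations with horizontal viscosity, arXiv:2507.02775.
\bibitem{CJ} K. Choi and I.-J. Jeong, Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole, \emph{Nonlinear Anal. Real World Appl.} 65 (2022), 103470.
\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.
\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.
\bibitem{DWXZ} B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential decay for the 2D anisotropic Navier-Stokes equations with horizontal dissipation, \emph{J. Math. Fluid Mech.} 23 (2021), 100.
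\bibitem{GO} L. Grafakos and S. Oh, The Kato-Ponce inequality, \emph{Comm. Partial Differential Equations} 39 (2014), 1128--1157.
\bibitem{GT} L. Grafakos and R. H. Torres, Multilinear Calder\'on-Zygmund theory, \emph{Adv. Math.} 165 (2002), 124--164.
\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.
\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier-Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.
\bibitem{Koch} H. Koch, Transport and instability for perfect fluids, \emph{Math. Ann.} 323 (2002), 491--523.
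\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{PZ} M. Paicu and N. Zhu, Stability for the Navier-Stokes and incompressible porous media equations with only vertical dissipation on $\R^2$, arXiv:2611.23937.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 209--222.
\bibitem{SWZ} C. Shen, D. Wu and Y. Zhu, Global stability and decay for the 2D anisotropic Navier-Stokes equations with fractional horizontal dissipation, arXiv:2611.03224.
\bibitem{WWZ} Z. Wang, J. Wu and N. Zhu, Stability and decay for the 2D anisotropic Navier-Stokes equations with fractional horizontal dissipation on $\R^2$, arXiv:2601.16110.
\bibitem{Yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.
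\end{thebibliography}

\end{document}
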